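\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RCA}{\ensuremath{\mathbf{RCA_0}}}
\newcommand{\RCAs}{\ensuremath{\mathbf{RCA_0^*}}}
\newcommand{\ACA}{\ensuremath{\mathbf{ACA_0}}}
\newcommand{\Max}[1]{\ensuremath{\Pi^1_{#1}\text{-}\mathrm{MAX}}}
\newcommand{\Pmax}{\Max{1}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Bck}{\operatorname{Bck}}

\begin{document}

\title{Maximum Conservative Extensions of True Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
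Let $T$ extend \RCAs{} by a computably enumerable set of true $\Pi^1_1$ sentences of bounded quantifier complexity. We prove that the set of $\Pi^1_2$ sentences which are $\Pi^1_1$ conservative over $T$ is $\Pi_2$ complete. This was known for the induction and collection schemes. The axioms cannot be allowed to be false, $\Pi^1_2$, or of unbounded complexity; in particular, the set is computably enumerable for a certain fragment of Peano arithmetic. The proof shows that, in suitable nonstandard models, every $\Pi^1_1$ sentence reduces to a finite combination of well-ordering principles.
\end{abstract}

\maketitle

\section{Introduction}

A standard way to show that a $\Pi^1_2$ principle adds no first-order strength to a theory $T$ is to prove that it is $\Pi^1_1$ conservative over $T$. When $T$ is itself a $\Pi^1_2$ theory, all such principles can be added at once without losing conservativity. This is due to Yokoyama \cite{yokoyama}, and also to Ikeda and Tsuboi (see \cite{towsner}). The resulting theory is called $\Pmax(T)$, and it is natural to look for axioms for it.

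Towsner \cite{towsner} proved that $\Pmax(\RCA+I\Sigma_n)$ is $\Pi_2$ complete, so that it has no computable list of axioms. Fiori-Carones, Ko{\l}odziejczyk, Wong, and Yokoyama \cite{fkwy} proved the same for $\RCAs+B\Sigma_n$, and showed that the set becomes computably enumerable (c.e.) when the false axiom $\neg I\Sigma_n$ is added. For theories containing \ACA, completeness follows from older self-referential arguments \cite{hajek,lindstrom,quinsey}. Towsner asked whether $\Pmax(\RCA+T)$ can be c.e.\ for a computably axiomatized fragment $T$ of Peano arithmetic, and whether this can happen when the axioms of $T$ have bounded quantifier complexity.

We answer both questions. Our main result, Theorem \ref{main}, is that $\Pmax(T)$ is $\Pi_2$ complete for \emph{every} theory $T$ obtained by adding to \RCAs{} a c.e.\ set of true $\Pi^1_1$ sentences of bounded complexity. This contains the completeness theorems of \cite{towsner} and \cite{fkwy}. It also applies to well-ordering principles, pigeonhole and cardinality principles, Kruskal's theorem, and any finite combination of these. On the other hand, we deduce from \cite{fkwy} that there is a fragment of Peano arithmetic, necessarily of unbounded complexity, for which the set is c.e.\ (Theorem \ref{sharp}). We also answer Towsner's question about $\Pi^1_n$ conservativity for larger $n$ (Theorem \ref{higher}).

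The arguments of \cite{towsner} and \cite{fkwy} add a generic set from which the standard cut can be defined, and check that induction survives. An arbitrary true sentence need not survive such an extension. Our main tool is a normal form, Theorem \ref{normal}, which shows that it does survive in a large enough class of models. In those models, the truth of a $\Pi^1_1$ sentence depends only on how much induction holds and on which of finitely many ordinals appear well-founded, and the forcing changes neither.

\section{Definitions}

We use the language of second order arithmetic \cite{simpson}. The theory \RCAs{} of \cite{simpsonsmith} is \RCA{} with $\Sigma_1$ induction replaced by $\Delta_0$ induction and the totality of exponentiation; it proves $B\Sigma_1$. The schemes $I\Sigma_n$ and $B\Sigma_n$ allow set parameters. We write $I\Sigma_n(X)$ and $B\Sigma_n(X)$ when $X$ is the only set parameter allowed. Number parameters are always allowed.

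Models have the form $\mathfrak{M}=(M,\mathcal{M})$, and $\omega$ is the set of standard numbers. Inside a model, \emph{finite} means coded by an element of $M$. We say that $X$ \emph{computes} $Y$, written $Y\le_T X$, if $Y$ is $\Delta_1(X)$ definable, and we put $M[X]=(M,\{Y\mid Y\le_T X\})$. A sentence is \emph{true} if it holds in $(\omega,\mathcal{P}(\omega))$.

The following facts, valid over $B\Sigma_1(X)$ and exponentiation, will be used freely; see \cite[Chapter I]{hp}.
\begin{itemize}
\item $I\Sigma_{n+1}(X)$ implies $B\Sigma_{n+1}(X)$, which implies $I\Sigma_n(X)$.
\item For $n\ge1$, $I\Sigma_n(X)$ is equivalent to the least number principle for $\Sigma_n(X)$ formulas, or for $\Pi_n(X)$ formulas. It is also equivalent to \emph{strong collection}: for each $\Sigma_n(X)$ formula $\phi(x,v)$ and each $b$, there is a bound below which every $x<b$ with $\exists v\,\phi(x,v)$ has a witness.
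\item If $I\Sigma_n(X)$ holds, then the jump $Z=X^{(n)}$ satisfies $I\Delta_0(Z)$. The $\Sigma_{n+1}(X)$ and $\Sigma_{n+2}(X)$ sets are exactly the $\Sigma_1(Z)$ and $\Sigma_2(Z)$ sets.
\item If $I\Sigma_1(X)$ holds, then $M[X]\vDash\RCA$.
\end{itemize}

\begin{definition}
$\Max{n}(T)$ is the set of $\Pi^1_{n+1}$ sentences $\sigma$ such that every $\Pi^1_n$ theorem of $T+\sigma$ is a theorem of $T$.
\end{definition}

If $T$ is c.e., this set is $\Pi_2$ directly from the definition. If $T\supseteq\RCAs$ is consistent, it is not computable, since its first-order members are the first-order theorems of $T$.

\begin{definition}
A set of $\Pi^1_1$ sentences has \emph{bounded complexity} if, for some $m$, each member has the form $\forall X\,\phi(X)$ with $\phi$ a $\Pi_m$ formula. A \emph{fragment of Peano arithmetic} is a set of $\Pi^1_1$ theorems of \ACA.
\end{definition}

Thus fragments may mention set parameters, as $I\Sigma_n$ and $B\Sigma_n$ do.

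\begin{definition}
A linear order is \emph{$\Sigma_r(X)$-founded} if every nonempty $\Sigma_r(X)$ definable subset of its field has a least element.
\end{definition}

For the usual order of $M$, this is just $I\Sigma_r(X)$.

\section{Coding Out of Sight}

Towsner \cite{towsner} showed that any subset $W$ of a countable model of $I\Sigma_k$ can be made $\Delta_{k+1}$ definable by adding a set $G$ while preserving $I\Sigma_k$. We need a version which assumes only \RCA, and in which the ground model can say, without reference to $W$, which $\Sigma_k$ statements might become true.

\begin{theorem}\label{coding}
Fix $k\ge1$. There is a $\Sigma_{k+1}$ formula $\nu(w,G)$, and for each $\Sigma_k$ formula $\sigma(x,X,G)$ there is an arithmetic formula $\Diamond\sigma(x,X)$, with the following property. For every countable $\mathfrak{M}\vDash\RCA$ and every $W\subseteq M$, there is a $G\subseteq M$ such that:
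\begin{enumerate}
\item $W=\{w\mid\nu(w,G)\}$.
\item $\sigma(a,X,G)$ implies $\Diamond\sigma(a,X)$, for all $\Sigma_k$ formulas $\sigma$, all $a\in M$, and all $X\in\mathcal{M}$.
\item If $X\in\mathcal{M}$ and $1\le r\le k$, then every $\Sigma_r(X)$-founded linear order computable from $X$ is $\Sigma_r(X\oplus G)$-founded. In particular, $I\Sigma_r(X)$ implies $I\Sigma_r(X\oplus G)$.
\end{enumerate}
Moreover, given one choice of $\sigma,a,X$ for which $\Diamond\sigma(a,X)$ holds, we can arrange that $\sigma(a,X,G)$ holds.
\end{theorem}

The proof uses a finite-height form of Steel's forcing with tagged trees \cite{steel}.

\begin{proof}
For $0\le h\le k$, a \emph{node of height $h$} is a tuple in $M^{k+2-h}$. The children of a node $s$ of positive height are the nodes $s\conc x$. Nodes of height $0$ are \emph{leaves}, and we identify them with numbers by pairing. Nodes of height $k$ are pairs $(w,x)$.

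A \emph{condition} is a finite partial function $p$ labeling nodes by $0$ or $1$, such that no node labeled $0$ has a child labeled $0$. Let $p\res r$ be the restriction of $p$ to nodes of height at most $r$. For conditions $p,q$ and $r\ge1$,
\begin{equation}\label{amalg}
\text{if $q\supseteq p\res r$, then $p\cup q\res(r-1)$ is a condition.}
\end{equation}
Indeed, a parent and child labeled by this union either both have height at most $r$ and are labeled by $q$, or both have height at least $r$ and are labeled by $p$.

We define forcing for sentences which mention $G$ and parameters from $\mathfrak{M}$. A $\Delta_0$ sentence $\delta$ depends only on the part of $G$ below the value of a suitable term. Put $p\Vdash\delta$ if $p$ labels all leaves below that value and $\delta$ holds when $G$ is read as the set of leaves labeled $0$. We write $\Sigma_1$ formulas as $\exists x\,\delta$, and $\Sigma_{r+1}$ formulas as $\exists x\,\neg\sigma$ with $\sigma$ a $\Sigma_r$ formula. Define:
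\begin{itemize}
\item $p\Vdash\exists x\,\phi(x)$ if $p\Vdash\phi(a)$ for some $a\in M$;
\item for $\sigma$ a $\Sigma_r$ sentence with $1\le r\le k$, $p\Vdash\neg\sigma$ if no condition $q\supseteq p\res r$ forces $\sigma$.
\end{itemize}
By induction on $r$, forcing is preserved by extending conditions, and forcing a $\Sigma_r$ formula with set parameter $X$ is a $\Sigma_r(X)$ relation which depends only on $p\res(r-1)$. No condition forces both $\sigma$ and $\neg\sigma$. Let $\Diamond\sigma$ say that some condition forces $\sigma$.

We build conditions $p_0\subseteq p_1\subseteq\cdots$, indexed by $\omega$. Take $p_0=\emptyset$, unless we are given an instance of $\Diamond\sigma$. In that case take $p_0=q\res(k-1)$, where $q$ forces that instance of $\sigma$. There are countably many requirements, of five kinds; below, $p$ denotes the current condition.

(a) For each $b$, all nodes with code below $b$ are labeled. We give the unlabeled ones the label $1$.

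(b) Each node $s$ of positive height which is labeled $1$ has a child labeled $0$. We label $s\conc x$ with $0$, for an $x$ larger than everything mentioned in $p$.

(c) For each $w\in W$, some node $(w,x)$ is labeled $0$. Again we use a large $x$.

(d) For each $\Sigma_r$ sentence $\sigma$ with $1\le r\le k$, either $\sigma$ or $\neg\sigma$ is forced. If $p\not\Vdash\neg\sigma$, some $q\supseteq p\res r$ forces $\sigma$. We pass to $p\cup q\res(r-1)$, which is a condition by \eqref{amalg} and still forces $\sigma$.

(e) Let $X$, $r$, and a linear order $\prec$ be as in (3), and let $\sigma(z,X,G)$ be $\Sigma_r$. The set of $z$ in the field of $\prec$ such that some $q\supseteq p\res r$ forces $\sigma(z)$ is $\Sigma_r(X)$. If it is empty, then $p$ forces $\neg\sigma(z)$ for every $z$ in the field. Otherwise let $z_0$ be its least element, with witness $q$, and pass to $p\cup q\res(r-1)$. This forces $\sigma(z_0)$, and forces $\neg\sigma(z)$ for all $z\prec z_0$.

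Let $G$ be the set of leaves which are eventually labeled $0$. For $r\le k$, a $\Sigma_r$ sentence or its negation holds of $G$ exactly when some $p_i$ forces it. This follows by induction on $r$, using (a) for $\Delta_0$ sentences and (d) for negations. We obtain (2) and the final assertion, and (e) gives (3).

By (a) and (b), a node of positive height has label $0$ exactly when none of its children does. So having label $0$ is a $\Pi_h(G)$ property of nodes of height $h$, given by a fixed formula. A node of height $k$ receives the label $0$ only in a step of kind (c). Hence (1) holds when $\nu(w,G)$ says that some $(w,x)$ has label $0$.
\end{proof}

\section{Reducing Sentences to Ordinals}

\begin{definition}
For $k\ge1$, a set $A$ is \emph{$k$-collapsing} if $I\Sigma_k(A)$ holds and some partial function with a $\Sigma_{k+1}(A)$ graph maps a bounded set onto $M$.
\end{definition}

This is an arithmetic property of $A$. Given a linear order $\prec$, call a tuple $\vec\xi=(\xi_1,\dots,\xi_j)$ \emph{founded for $X$} if, for each $i\le j$, the restriction of $\prec$ to $\{\zeta\mid\zeta\prec\xi_i\}$ is $\Sigma_i(X)$-founded. This section is devoted to the following normal form.

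\begin{theorem}\label{normal}
Let $\alpha(Y)$ be an arithmetic formula with no other free variables, and let $j\ge1$. There are a set $B_0\subseteq\omega$, a $B_0$-computable well-order $\prec$ of $\omega$, and a finite set $D\subseteq\omega^j$ with the following property. Suppose that $(M,B)\equiv(\omega,B_0)$, that $X\subseteq M$ computes $B$, and that $I\Sigma_j(X)$ holds.
\begin{enumerate}
\item If $X$ computes a $Y$ satisfying $\alpha(Y)$, then no member of $D$ is founded for $X$.
\item If $I\Sigma_{j+1}(X)$ fails and $X$ computes a $k$-collapsing set for some $k$, then the converse also holds.
\end{enumerate}
\end{theorem}

Here $\prec$ is interpreted in $M$ by its definition from $B$.

The set $D$ comes from a game in which one player tries to build Skolem functions for $\alpha$, while the other may retract moves at the cost of lowering an ordinal. Games with backtracking were introduced by Coquand \cite{coquand}. The correspondence between one level of backtracking and one Turing jump, which underlies Lemmas \ref{pursuit} and \ref{thread}, is due to Berardi, Coquand, and Hayashi \cite{bch}. We need versions which carry ordinal clocks and work in models with limited induction.

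\subsection{Collapsing Sets}

A collapsing set turns any failure of induction, at any level, into a short enumeration of the whole model. The conclusion $j\ge1$ below is a form of the known fact that collection together with a failure of induction implies the cardinality scheme \cite{kky,fkwy}.

\begin{lemma}\label{enum}
Let $j\ge0$. Suppose that $B\Sigma_1(X)$ and $I\Sigma_j(X)$ hold, that $I\Sigma_{j+1}(X)$ fails, and that $X$ computes a $k$-collapsing set $A$. Then there are a $d\in M$ and a total $\Sigma_{j+1}(X)$ function $t\mapsto s_t$ such that each $s_t$ is a sequence of length at most $d$, $s_t\subseteq s_{t'}$ whenever $t\le t'$, and every element of $M$ occurs in some $s_t$. Moreover, $1\le j\le k$.
\end{lemma}

\begin{proof}
Let $g$ be a $\Sigma_{k+1}(A)$ function from a subset of $[0,c)$ onto $M$. Write $g(e)=m$ as $\exists u\forall v\,\delta(e,m,u,v)$, with $\delta$ a $\Delta_0(A^{(k-1)})$ formula. Let $g'(e,v_1)$ be the first component of the least pair $(m,u)<v_1$ such that $\forall v<v_1\,\delta(e,m,u,v)$, or $0$ if there is no such pair. Then $g'$ is a total $\Sigma_k(A)$ function. For $e$ in the domain of $g$, $I\Sigma_k(A)$ gives a least pair with $\forall v\,\delta$, and a bound by which all smaller pairs are refuted. So $g'(e,v_1)=g(e)$ for all large $v_1$.

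Repeat this with $g'$, and so on, $k$ times in all. We obtain a total $A$-computable function $f(e,v_1,\dots,v_k)$ whose iterated limit is $g(e)$ for each $e$ in the domain of $g$. If $H$ is any unbounded set, we can choose $v_1,\dots,v_k\in H$ in turn, each large enough, so that $f(e,v_1,\dots,v_k)=g(e)$. Hence $f$ maps $[0,c)\times H^k$ onto $M$.

Let $Z=X^{(j)}$. Since $I\Sigma_1(Z)$ fails, there are a $\Delta_0(Z)$ formula $\phi(x,v)$ and a number $b$ such that the set $H$ of least witnesses $v$ for numbers $x<b$ is unbounded. The set $H$ is $\Delta_0(Z)$, so each $H_t=H\cap[0,t)$ is finite, with at most $b$ elements. Let $s_t$ list the values of $f$ on $[0,c)\times H_t^k$ without repetition, ordered first by the least $t'\le t$ at which they appear and then by size. This is an $A$-computable function of $H_t$, and it has the required properties with $d=cb^k$.

If $j=0$, then $B\Sigma_1(X)$ gives a single $s_t$ containing all of $0,\dots,d$, which is impossible. Finally, $g$ violates strong $\Sigma_{k+1}(A)$ collection, so $j\le k$.
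\end{proof}

\subsection{The Games}

Write $\alpha(Y)$ as $\forall x_1\exists y_1\cdots\forall x_l\exists y_l\,\delta(\vec x,\vec y,Y)$, with $\delta$ quantifier free and $l\ge1$.

In each round of our games, Challenger makes a \emph{move} and Responder makes a \emph{reply}. A game is specified by its \emph{scripts}, which are the legal finite sequences of moves, and its \emph{plays}, which are the legal finite sequences of pairs (move, reply). Both classes are closed under initial segments, and the moves of a play form a script. A \emph{position} is a pair $(\pi,a)$, where $\pi$ is a play and the moves of $\pi$ followed by $a$ form a script. Challenger wins if she reaches a position at which there is no legal reply. Otherwise Responder wins.

In the basic game $\Gamma(d)$, a script is any sequence $a_0,a_1,\dots$ of at most $d$ numbers. A legal reply in round $t$ is a pair $(F_t,w_t)$ such that:
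\begin{itemize}
\item $F_t$ assigns a number to each nonempty sequence of length at most $l$ with entries among $a_0,\dots,a_t$, and $F_t$ extends all earlier $F_{t'}$;
\item $w_t$ is a binary string of length greater than $a_t$;
\item for all $x_1,\dots,x_l$ among $a_0,\dots,a_t$, the string $w_t$, read as an initial segment of $Y$, answers all membership questions in
\[\delta\bigl(\vec x,F_t(x_1),F_t(x_1,x_2),\dots,F_t(x_1,\dots,x_l),Y\bigr)\]
and makes this formula true.
\end{itemize}

Given a game $\Gamma$ and a countable ordinal $\xi$, we define a game $\Bck(\Gamma,\xi)$ with the same kind of replies. A move is a triple $(u,a,\zeta)$, meaning ``keep the first $u$ rounds, then play $a$''. We call $u$ its \emph{depth} and $\zeta$ its \emph{clock}. The \emph{trace} of a sequence of such moves is given by
\[\tr(\emptyset)=\emptyset,\qquad \tr\bigl(\pi\conc(u,a,\zeta)\bigr)=(\tr(\pi)\res u)\conc a .\]
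If the moves have replies attached, the replies are carried along to the trace. A sequence of moves is a script if each depth is at most the length of the preceding trace, the trace of each initial segment is a script of $\Gamma$, and the clocks are strictly decreasing ordinals below $\xi$. A script with replies attached is a play if the trace of each initial segment is a play of $\Gamma$ and all the strings in the replies are pairwise comparable. Thus retraction frees Responder from the values of his functions, but not from his strings.

The game $\Bck(\Gamma,\infty)$ is defined in the same way, with no clocks. We regard $\infty$ as larger than every ordinal. Finally, let
\[\Gamma(d;\xi_1,\dots,\xi_j)=\Bck\bigl(\Gamma(d;\xi_2,\dots,\xi_j),\xi_1\bigr),\]
where the empty tuple gives $\Gamma(d)$.

Consider the $j$-tuples $\vec\xi$ of countable ordinals such that Challenger has a winning strategy in $\Gamma(d;\vec\xi)$ for some $d$. Let $D$ be the set of minimal such tuples in the coordinatewise order. A finite product of well-orders is a well-quasi-order, so $D$ is finite, and each such tuple lies above a member of $D$. Call a $j$-tuple $\vec\eta$, whose entries are countable ordinals or $\infty$, \emph{safe} if for every $\vec\xi\in D$ there is an $i$ with $\eta_i<\xi_i$.

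\begin{lemma}\label{safe}
If $\vec\eta$ is safe, then Responder has a winning strategy in $\Gamma(d;\vec\eta)$ for every $d$.
\end{lemma}

\begin{proof}
The game is open for Challenger, so otherwise she has a winning strategy. The positions reached by following it form a countable well-founded tree. In each coordinate with $\eta_i=\infty$, let her use the rank of the current position as a clock. These ranks decrease along the whole play, hence along every iterated trace, and they do not affect which replies are legal. So she wins $\Gamma(d;\vec\xi')$ for a tuple $\vec\xi'$ of countable ordinals which agrees with $\vec\eta$ wherever $\eta_i\ne\infty$. Then $\vec\xi'$ lies above a member of $D$, and therefore so does $\vec\eta$. This contradicts safety.
\end{proof}

Fix a well-order $\prec$ of $\omega$ whose order type exceeds every ordinal occurring in $D$, and use it to identify smaller ordinals with numbers. Choose $B_0$ to compute:
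\begin{itemize}
\item the order $\prec$;
\item for each $\vec\xi\in D$, a winning strategy for Challenger in some $\Gamma(d;\vec\xi)$;
\item uniformly in $d$ and in safe $\vec\eta\in(\omega\cup\{\infty\})^j$, a winning strategy for Responder in $\Gamma(d;\vec\eta)$.
\end{itemize}

For the rest of the section, let $M$, $B$, and $X$ be as in Theorem \ref{normal}. The games make sense in $M$, and their scripts and plays form $B$-computable sets. We use only two properties of the strategies, both of which are arithmetic and so transfer to $(M,B)$. First, Challenger's strategies supply a legal move after every play which follows them. Second, for all $d\in M$ and all safe $\vec\eta$, Responder's strategy turns every script into a play.

\subsection{From Witnesses to Ordinals}

Fix $Y\le_T X$ satisfying $\alpha(Y)$. A \emph{$Y$-play} is a play all of whose strings are initial segments of $Y$. The \emph{initial positions} of $(\pi,a)$ are $(\pi,a)$ itself and the positions $(\pi\res t,a_t)$, where $a_t$ is the move in round $t$ of $\pi$.

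\begin{definition}
A \emph{pursuit} for a game is a nonempty set $P$ of positions $(\pi,a)$, with each $\pi$ a $Y$-play, such that:
\begin{itemize}
\item $P$ contains all initial positions of its members;
\item if $(\pi,a)\in P$ and $\pi\conc(a,b)$ is a $Y$-play, then $(\pi\conc(a,b),a')\in P$ for some $a'$.
\end{itemize}
\end{definition}

\begin{lemma}\label{pursuit}
Suppose that $\Bck(\Gamma,\xi)$ has a $\Sigma_i(X)$ pursuit, and that $\prec$ is $\Sigma_i(X)$-founded below $\xi$. Then $\Gamma$ has a pursuit. It can be taken to be $\Sigma_{i+1}(X)$ if $B\Sigma_{i+1}(X)$ holds.
\end{lemma}

\begin{proof}
Let $P$ be the given pursuit. The depth and clock of a position $(\pi,m)$ are those of $m=(u,a,\zeta)$, and its trace is the position $(\tr(\pi)\res u,a)$ of $\Gamma$. Call a member of $P$ \emph{stable} if every member of $P$ which properly extends it has greater depth.

Let $P'$ consist of the positions of $\Gamma$ all of whose initial positions are traces of stable members of $P$. Being such a trace is $\Sigma_{i+1}(X)$, so $P'$ is $\Sigma_{i+1}(X)$ under $B\Sigma_{i+1}(X)$. We show that $P'$ is a pursuit.

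The first move of any script has depth $0$, so $P$ has members of depth $0$. Their clocks form a $\Sigma_i(X)$ set, and we may choose a member with least clock. Since clocks decrease, it is stable. Its trace has the form $(\emptyset,a)$, so $P'$ is nonempty.

Now let $(\rho,a)\in P'$ be the trace of a stable $(\pi,m)$ of depth $u$, and let $\rho\conc(a,b)$ be a $Y$-play of $\Gamma$. Then $\pi_1=\pi\conc(m,b)$ is a $Y$-play, with trace $\rho\conc(a,b)$ of length $u+1$. Let $S$ be the set of $(\pi',m')\in P$ of depth $u+1$ with $\pi'\supseteq\pi_1$. Some $(\pi_1,m_1)$ belongs to $P$. Its depth is at most $u+1$, and is greater than $u$ by stability, so $S$ is nonempty.

Choose $(\pi',m')\in S$ with least clock. A proper extension of it in $P$ has depth at least $u+1$, by the stability of $(\pi,m)$. It cannot have depth $u+1$, since it would then be a member of $S$ with a smaller clock. So $(\pi',m')$ is stable. Every move of $\pi'$ after $m$ has depth at least $u+1$, again by the stability of $(\pi,m)$. Hence the trace of $(\pi',m')$ has the form $(\rho\conc(a,b),a')$, and this position belongs to $P'$.
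\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}(1)]
Suppose that some $\vec\xi\in D$ is founded for $X$, and consider Challenger's strategy in $\Gamma(d;\vec\xi)$. Note that $d$ is standard. The $Y$-plays which follow this strategy, each paired with her next move, form a $\Delta_1(X)$ pursuit. Apply Lemma \ref{pursuit} for $i=1,\dots,j$ in turn. When $i<j$, the collection needed to continue follows from $I\Sigma_j(X)$. We obtain a pursuit for $\Gamma(d)$.

Choose, externally, Skolem functions for $\alpha(Y)$ in $M$. Reply to the pursuit with restrictions of these functions and sufficiently long initial segments of $Y$. Each restriction has standard size, so it is coded in $M$, and we can continue for $d$ rounds. The pursuit must then contain a position with $d+1$ moves, but $\Gamma(d)$ has none.
\end{proof}

\subsection{From Ordinals to Witnesses}

A \emph{thread} of a game is a nonempty set of scripts which is linearly ordered by extension, is closed under initial segments, and has no longest member. We view it as a sequence of moves, indexed by a cut which may be all of $M$. An \emph{answer} to a thread assigns replies to its moves so that each of its members becomes a play.

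\begin{lemma}\label{thread}
Let $1\le i\le j$, let $\Gamma$ be one of our games, and let $s$ be a $\Sigma_{i+1}(X)$ thread of $\Gamma$. Suppose that $\eta=\infty$, or that there is a total $\Sigma_i(X)$ function $t\mapsto\zeta_t$ which is strictly $\prec$-decreasing with values below $\eta$. Then $\Bck(\Gamma,\eta)$ has a $\Sigma_i(X)$ thread $s^*$, indexed by $M$, such that from any answer to $s^*$ one can select replies forming an answer to $s$.
\end{lemma}

\begin{proof}
Let $Z=X^{(i-1)}$, so that $I\Sigma_1(Z)$ holds. Write $\rho\in s$ as $\exists v\forall v'\,\phi(\rho,v,v')$, with $\phi$ a $\Delta_0(Z)$ formula. A \emph{candidate at time $t$} is a pair $(\rho,v)<t$ such that $\rho$ is a nonempty script and $\forall v'<t\,\phi(\rho,v,v')$. List the candidates in increasing order, and take the longest initial part of this list in which the scripts are pairwise comparable. Let $g_t$ be the longest script in that part, or $s\res1$ if there are no candidates.

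The function $t\mapsto g_t$ is $Z$-computable, and each $\rho\in s$ is an initial segment of $g_t$ for all large $t$. To see this for nonempty $\rho$, fix $v$ with $\forall v'\,\phi(\rho,v,v')$. By strong collection, from some time on every candidate up to $(\rho,v)$ has its script in $s$, and these scripts are comparable.

Now define $s^*$ by recursion. Let $T_t$ be the trace of the first $t$ moves. Let $u_t$ be the largest $u<|g_t|$ such that $g_t\res u\subseteq T_t$, and let move $t$ be $(u_t,g_t(u_t),\zeta_t)$, omitting the clock if $\eta=\infty$. Then $T_{t+1}=g_t\res(u_t+1)$ is a script of $\Gamma$, so $s^*$ is a $Z$-computable thread.

Let $u$ be an index of $s$, and choose $t_0$ so that $g_t\supseteq s\res(u+1)$ for all $t\ge t_0$. For such $t$ we have $u_{t+1}\ge\min(u_t+1,u)$. So by induction, $u_t\ge u$ and $T_{t+1}\supseteq s\res(u+1)$ for all $t\ge t_0+u$.

Applying this to $u+1$ shows that there is a last time $t(u)$ with $u_{t(u)}\le u$. The trace just after that move has length $u+1$, and no part of it is ever retracted. It therefore equals $s\res(u+1)$. Given an answer to $s^*$, the traces of the plays ending at the times $t(u)$ form an increasing chain of plays of $\Gamma$, with scripts $s\res(u+1)$. This is an answer to $s$.
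\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}(2)]
Suppose that no member of $D$ is founded for $X$. For each $i\le j$, consider the $i$th coordinates $\xi_i$ of members of $D$ below which $\prec$ is not $\Sigma_i(X)$-founded. If there are none, put $\eta_i=\infty$. Otherwise take the least of them, choose a nonempty $\Sigma_i(X)$ set below it with no least element, and let $\eta_i$ be a member of that set. By repeatedly searching the set for a smaller element, $I\Sigma_i(X)$ gives a total $\Sigma_i(X)$ decreasing sequence below $\eta_i$. The tuple $\vec\eta$ is safe by construction.

By Lemma \ref{enum}, for some $d\in M$ there is a $\Sigma_{j+1}(X)$ thread $s$ of $\Gamma(d)$ in which every number occurs. Apply Lemma \ref{thread} for $i=j,\dots,1$ in turn. We obtain an $X$-computable thread of $\Gamma(d;\vec\eta)$ indexed by $M$. Responder's strategy gives an $X$-computable answer to it, whose strings are pairwise comparable. By selecting from these replies $j$ times, we obtain an answer to $s$.

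Since every number occurs in $s$, the strings have unbounded length. Their union is therefore the characteristic function of a set $Y\le_T X$. The union of the functions $F_t$ in the answer to $s$ is defined on all nonempty sequences of length at most $l$, and it provides Skolem functions for $\alpha(Y)$.
\end{proof}

\section{Conservation over Bounded Theories}

\begin{theorem}\label{main}
Let $T$ consist of \RCAs{} and a c.e.\ set of true $\Pi^1_1$ sentences of bounded complexity. Then $\Pmax(T)$ is $\Pi_2$ complete. Indeed, the set of its $\Sigma^1_1$ members is $\Pi_2$ complete.
\end{theorem}

The reduction combines the definable cut of \cite{towsner} with a device from \cite[Section 6]{fkwy}: an extra disjunct takes care of the models where forcing is unavailable, and is later refuted using a failure of the cardinality scheme.

\begin{proof}
Enumerate the additional axioms computably as $\phi_0,\phi_1,\dots$. Since their complexity is bounded, a partial truth definition gives a single arithmetic formula $\tau(i,X)$ which, for standard $i$, says that $I\Sigma_1(X)$ holds and $M[X]$ satisfies $\phi_0,\dots,\phi_{i-1}$. Choose $k\ge1$ so that $\neg\tau(i,X\oplus G)$ is equivalent to a $\Sigma_k$ formula. Using Theorem \ref{coding} for this $k$, let $\epsilon(i,X)$ be the arithmetic formula
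\[\neg I\Sigma_1(X)\ \vee\ \Diamond\neg\tau(i,X\oplus G).\]
Given a $\Delta_0$ formula $\psi(x,y)$ without set variables, let $\sigma_\psi$ be the $\Sigma^1_1$ sentence asserting that at least one of the following holds:
\begin{enumerate}
\item[(A)] There are $X$ and $i$ such that $\epsilon(i,X)$ and $\forall x<i\,\exists y\,\psi(x,y)$.
\item[(B)] There is a $G$ such that $\{x\mid\nu(x,G)\}$ contains $0$, is closed under successor, and contains only numbers $x$ with $\exists y\,\psi(x,y)$.
\end{enumerate}
We show that $\sigma_\psi\in\Pmax(T)$ if and only if $\forall x\exists y\,\psi(x,y)$ is true.

Suppose first that it is true. Let $\mathfrak{M}$ be a countable model of $T+\exists X\,\gamma(X)$, with $\gamma$ arithmetic, and fix a witness $X$. We must find a model of $T+\sigma_\psi+\exists X\,\gamma(X)$. If $\epsilon(i,X)$ holds for some standard $i$, then $\mathfrak{M}$ already satisfies (A). Otherwise $M[X]\vDash\RCA$, and we apply Theorem \ref{coding} to this model with $W=\omega$. By part (2) of that theorem, $\tau(i,X\oplus G)$ holds for every standard $i$. Thus $M[X\oplus G]$ satisfies $T$, (B), and $\gamma(X)$.

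Now suppose that $\exists y\,\psi(x_0,y)$ is false for some $x_0\in\omega$. Apply Theorem \ref{normal} to the formula $\alpha(Y)=\neg\tau(x_0,Y)$, once for each $j=1,\dots,k$. Let $D_1,\dots,D_k$ be the resulting finite sets, each with its own well-order, and let $B_0$ be the join of the resulting subsets of $\omega$. In the language with new set constants $A$ and $B$, let $U$ consist of $T$, the first-order theory of $(\omega,B_0)$ written with $B$, and the statement that $A$ is $k$-collapsing and computes $B$.

\emph{The theory $U$ is consistent.} Take a countable nonstandard $(M,B)\equiv(\omega,B_0)$. For each $i\in\omega$, the sentence $\epsilon(i,B_0)$ is false. Otherwise the last assertion of Theorem \ref{coding}, applied to $\omega[B_0]$, would give a subset of $\omega$ violating a true $\Pi^1_1$ sentence. So $\epsilon(i,B)$ fails in $M$ for all standard $i$. Apply Theorem \ref{coding} to $M[B]$, with $W$ the graph of a bijection from $\omega$ to $M$, and let $A=B\oplus G$. By parts (1) and (3), $A$ is $k$-collapsing. By part (2), $M[A]\vDash T$.

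\emph{The theory $U$ refutes $\sigma_\psi$.} Let $\mathfrak{M}$ be a countable model of $U$. It satisfies $\forall y\,\neg\psi(x_0,y)$, so (B) fails. Suppose that (A) holds, with witnesses $X$ and $i$. Then $i\le x_0$.

Put $X_1=X\oplus A$. Since $I\Sigma_{k+1}(A)$ fails, there is a largest $j$ such that $I\Sigma_j(X_1)$ holds, and $1\le j\le k$ by Lemma \ref{enum}. In particular $I\Sigma_1(X)$ holds, so $\epsilon(i,X)$ gives $\Diamond\neg\tau(i,X\oplus G)$. Apply Theorem \ref{coding} to $M[X_1]$ to obtain a $G$ such that $\neg\tau(i,X\oplus G)$. Then also $\alpha(X\oplus G)$.

The set $X_1\oplus G$ satisfies $I\Sigma_j$ and computes both $B$ and $X\oplus G$. By Theorem \ref{normal}(1), no member of $D_j$ is founded for $X_1\oplus G$. By Theorem \ref{coding}(3), no member of $D_j$ is founded for $X_1$. So by Theorem \ref{normal}(2), $X_1$ computes a set $Y$ with $\neg\tau(x_0,Y)$. But $Y$ belongs to $\mathfrak{M}$, which satisfies $T$, and $I\Sigma_1(Y)$ holds because $Y\le_T X_1$. Hence $\tau(x_0,Y)$ holds, a contradiction.

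By compactness, there is a finite conjunction $\gamma(A,B)$ of the arithmetic axioms that $U$ adds to $T$ such that $T+\sigma_\psi\vdash\forall A\forall B\,\neg\gamma(A,B)$. Since $U$ is consistent, $T$ does not prove this $\Pi^1_1$ sentence. Thus $\sigma_\psi\notin\Pmax(T)$.
\end{proof}

\begin{cor}\label{fragments}
If $T$ is a computably axiomatized fragment of Peano arithmetic of bounded complexity, then $\Pmax(\RCA+T)$ is $\Pi_2$ complete, and in particular is not c.e.
\end{cor}

\begin{remark}
Theorem \ref{main} remains valid if we add to $T$ any c.e.\ set of true first-order sentences, of arbitrary complexity. These can be left out of $\tau$: the first half of the proof does not change the first-order part of the model, and in the second half they already belong to $U$. So Corollary \ref{fragments} also holds for all computably axiomatized fragments without set parameters.
\end{remark}

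\section{Conservation over Other Theories}

We next show that the axioms in Theorem \ref{main} cannot be allowed to have unbounded complexity, to be $\Pi^1_2$, or to be false. Let $S=\RCA+B\Sigma_2+\neg I\Sigma_2$. We use four known results.
\begin{enumerate}
\item[(i)] $\Pmax(S)$ is c.e.\ \cite{fkwy}.
\item[(ii)] If $T_0,T_1,T_2$ are $\Pi^1_2$ theories extending \RCA, and $T_1,T_2$ are $\Pi^1_1$ conservative extensions of $T_0$, then so is $T_1+T_2$ \cite{yokoyama}.
\item[(iii)] If $M$ is a proper cut closed under exponentiation in a model $N$ of Peano arithmetic, then $M$, with the traces on $M$ of the $N$-finite sets, satisfies \RCAs{} \cite{simpsonsmith}.
\item[(iv)] If $M$ is countable and satisfies $B\Sigma_2(X)$ and $B\Sigma_1(X'\oplus C)$, then there is a $G$ such that $B\Sigma_2(X\oplus G)$ holds and $C$ is $\Delta_2(X\oplus G)$. This is Belanger's jump inversion theorem \cite{belanger}, in the form stated in \cite[Section 1]{fkwy}.
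\end{enumerate}

Although $S$ is false, its $\Pi^1_1$ theorems are true.

\begin{lemma}\label{inaca}
Every $\Pi^1_1$ theorem of $S$ is a theorem of \ACA.
\end{lemma}

\begin{proof}
Suppose that $\ACA\not\vdash\forall X\,\phi(X)$, with $\phi$ arithmetic. By compactness, there is a countable $(N,X)$ satisfying full induction and $\neg\phi(X)$, with a coded increasing sequence $c_0,c_1,\dots$ such that $f(x)<c_{i+1}$ whenever $i\in\omega$, $x\le c_i$, and $f$ is a function definable in $(N,X)$ without parameters.

Let $M$ be the cut of numbers below some $c_i$ with $i\in\omega$, and restrict $X$ to $M$. Then $(M,X)$ is a nonstandard elementary substructure of $(N,X)$. Both $X'$ and $C=\{c_i\mid i\in\omega\}$ are traces on $M$ of $N$-finite sets, so $B\Sigma_1(X'\oplus C)$ holds in $M$ by (iii). Take $G$ as in (iv). The lengths of the finite increasing sequences of elements of $C$ form the proper cut $\omega$, which is therefore $\Sigma_2(X\oplus G)$ definable. Hence $M[X\oplus G]$ satisfies $S+\neg\phi(X)$.
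\end{proof}

\begin{theorem}\label{sharp}
$\Pmax(\RCA+T)$ is c.e.\ for each of the following choices of $T$:
\begin{enumerate}
\item the set of $\Pi^1_1$ theorems of $S$, which is a computably axiomatizable fragment of Peano arithmetic;
\item $B\Sigma_2$ together with $\forall X\exists Y\,(Y=X'\vee\neg I\Sigma_2(Y))$, which is a finite set of $\Pi^1_2$ theorems of \ACA;
\item the false $\Pi^1_1$ sentence asserting that every set is computable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be the set in (1). It is c.e., hence computably axiomatizable, and it is a fragment by Lemma \ref{inaca}. Suppose that $T'$ is a $\Pi^1_2$ extension of \RCA{} whose set of $\Pi^1_1$ theorems is $F$. Then $\Pmax(T')=\Pmax(\RCA+F)$: the inclusion from left to right is immediate, and the other follows from (ii). Taking $T'=S$ and using (i) proves (1).

In case (2), the models of $\RCA+T$ are exactly the models of \ACA{} and the models of $S$. By Lemma \ref{inaca}, its set of $\Pi^1_1$ theorems is again $F$, so (2) follows from (1).

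In case (3), every sentence is provably equivalent to a first-order one. So a sentence is $\Pi^1_1$ conservative exactly when it is provable.
\end{proof}

\section{Conservation at Higher Levels}

Towsner also asked whether $\Max{n}(T)$ is $\Pi_2$ complete for $n>2$, when $T$ is $\RCA+I\Sigma_m$ or \ACA. The answer is yes, by a small change to the self-referential argument of \cite{hajek,lindstrom,quinsey} as presented in \cite[Section 5]{towsner}. For $\RCA+I\Sigma_m$, the level $n=2$ is the only exception. Let $\mathrm{Top}$ be the sentence $\exists X\forall Y\,(Y\le_T X)$.

\begin{theorem}\label{higher}
Let $T$ be a c.e.\ extension of \RCA.
\begin{enumerate}
\item If $T$ is true and $n\ge3$, then $\Max{n}(T)$ is $\Pi_2$ complete.
\item If $T$ is axiomatized over \RCA{} by $\Pi^1_1$ sentences, then $\Max{2}(T)$ is the set of $\Pi^1_3$ theorems of $T+\mathrm{Top}$, and so is c.e.
\end{enumerate}
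\end{theorem}

\begin{proof}
(1) Fix a primitive recursive axiomatization of $T$. Let $J$ be the $\Pi^1_2$ sentence asserting that every set has a jump, so that $\RCA+J$ is \ACA. Let $\mathrm{Tr}$ be a $\Sigma^1_n$ truth definition for $\Sigma^1_n$ sentences over \ACA. Given a $\Delta_0$ formula $\psi$, the fixed point lemma gives a $\Sigma^1_n$ sentence $\sigma$ which says:
\begin{quote}
Either $J$ fails, or there is a $T$-proof $p$ of $\gamma\to\neg\sigma$, for some $\Sigma^1_n$ sentence $\gamma$, such that $\mathrm{Tr}(\gamma)$ and $\forall x<p\,\exists y\,\psi(x,y)$.
\end{quote}

Suppose that $\forall x\exists y\,\psi$ is true and that $T+\sigma\vdash\neg\gamma$, with $\gamma$ a $\Sigma^1_n$ sentence. There is a standard $T$-proof $p$ of $\gamma\to\neg\sigma$, and $T$ verifies $\forall x<p\,\exists y\,\psi$. Arguing by cases on $J$, the theory $T+\gamma$ proves $\sigma$. It also proves $\neg\sigma$, so $T\vdash\neg\gamma$. Thus $\sigma\in\Max{n}(T)$.

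Suppose instead that $\exists y\,\psi(x_0,y)$ is false. In a model of $T+\sigma+J+\forall y\,\neg\psi(x_0,y)$, the proof $p$ would be at most $x_0$, and hence a genuine proof. The sentence $\gamma$ would hold, and so $\sigma$ would fail. Therefore $T+\sigma$ proves $\neg J\vee\exists y\,\psi(x_0,y)$. This is a false $\Sigma^1_2$ sentence, so it is $\Pi^1_n$ and is not provable in $T$.

(2) If a model of $T$ satisfies $\forall Y\,\phi(X,Y)$ with $\phi$ arithmetic, then $M[X]$ satisfies $T+\mathrm{Top}+\forall Y\,\phi(X,Y)$. So $T+\mathrm{Top}$ is $\Pi^1_2$ conservative over $T$, and its $\Pi^1_3$ theorems belong to $\Max{2}(T)$.

Conversely, let $\sigma\in\Max{2}(T)$, and let $\sigma^X$ be the arithmetic formula saying that $\sigma$ holds in $M[X]$. Then $T+\sigma$ proves the $\Pi^1_2$ sentence $\forall X\,(\sigma^X\vee\exists Y\,(Y\not\le_T X))$. So $T$ proves it as well, and $T+\mathrm{Top}\vdash\sigma$.
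\end{proof}

\section{Conclusion}

Theorems \ref{main} and \ref{sharp} settle the case of true $\Pi^1_1$ axioms of bounded complexity, but they do not classify the theories of unbounded complexity. Both behaviors occur there: $\Pmax(\ACA)$ is $\Pi_2$ complete, while the fragment in Theorem \ref{sharp}(1) gives a c.e.\ set.

\begin{question}
Is there a computably axiomatized fragment $T$ of Peano arithmetic for which $\Pmax(\RCA+T)$ is neither c.e.\ nor $\Pi_2$ complete?
\end{question}

By Lemma \ref{enum} and Theorem \ref{coding}, the fragment in Theorem \ref{sharp}(1) is not provable from any single $I\Sigma_n$: it denies that there is an $n$-collapsing set. We do not know whether this feature is necessary.

\begin{question}
If a computably axiomatized fragment $T$ is provable in $\RCA+I\Sigma_n$ for some $n$, must $\Pmax(\RCA+T)$ be $\Pi_2$ complete?
\end{question}

\begin{thebibliography}{99}

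\bibitem{belanger}
D.~R. Belanger, \emph{Conservation theorems for the cohesiveness principle}, preprint.

\bibitem{bch}
S.~Berardi, T.~Coquand, and S.~Hayashi, \emph{Games with 1-backtracking}, Ann. Pure Appl. Logic \textbf{161} (2010), 1254--1269.

\bibitem{coquand}
T.~Coquand, \emph{A semantics of evidence for classical arithmetic}, J. Symbolic Logic \textbf{60} (1995), 325--337.

\bibitem{fkwy}
M.~Fiori-Carones, L.~A. Ko{\l}odziejczyk, T.~L. Wong, and K.~Yokoyama, \emph{An isomorphism theorem for models of Weak K\"onig's Lemma without primitive recursion}, arXiv:2112.10876.

\bibitem{hajek}
P.~H\'ajek, \emph{Partial conservativity revisited}, Comment. Math. Univ. Carolin. \textbf{28} (1987), 679--690.

\bibitem{hp}
P.~H\'ajek and P.~Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1993.

\bibitem{kky}
L.~A. Ko{\l}odziejczyk, K.~W. Kowalik, and K.~Yokoyama, \emph{How strong is Ramsey's theorem if the theory can be weak?}, J. Symbolic Logic \textbf{88} (2023), 620--639.

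\bibitem{lindstrom}
P.~Lindstr\"om, \emph{On partially conservative sentences and interpretability}, Proc. Amer. Math. Soc. \textbf{91} (1984), 436--443.

\bibitem{quinsey}
J.~E. Quinsey, \emph{Some Problems in Logic: Applications of Kripke's Notion of Fulfilment}, D.Phil. thesis, Oxford, 1980; arXiv:1904.10540.

\bibitem{simpson}
S.~G. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.

\bibitem{simpsonsmith}
S.~G. Simpson and R.~L. Smith, \emph{Factorization of polynomials and $\Sigma^0_1$ induction}, Ann. Pure Appl. Logic \textbf{31} (1986), 289--306.

\bibitem{steel}
J.~R. Steel, \emph{Forcing with tagged trees}, Ann. Math. Logic \textbf{15} (1978), 55--74.

\bibitem{towsner}
H.~Towsner, \emph{On maximum conservative extensions}, Computability \textbf{4} (2015), no.~1; arXiv:1302.1488.

\bibitem{yokoyama}
K.~Yokoyama, \emph{On $\Pi^1_1$ conservativity for $\Pi^1_2$ theories in second order arithmetic}, Proceedings of the 10th Asian Logic Conference, World Scientific, 2010, 375--386.

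\end{thebibliography}

\end{document}
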